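\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Irr}{\mathop{\mathrm{Irr}}\nolimits}
\numberwithin{equation}{section}

\begin{document}

\title{Character Theory of Monoids by Counting Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masuda, Quoos and Steinberg determined when two elements of a finite monoid have the same value under all characters over a given field. They also showed that the irreducible characters are a basis for the resulting space of class functions. Their proof goes through Clifford--Munn--Ponizovsky theory and the character theory of finite groups over an arbitrary field. We prove the full theorem by counting the solutions of one equation in the monoid. Besides linear algebra, only the theorems of Wedderburn and Jordan--H\"older are used.

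The case of groups is not assumed, so the argument also proves the Berman--Witt formula for the number of irreducible representations of a finite group.
\end{abstract}
\maketitle

\section{Introduction}
Representations of finite monoids are now a standard tool in the study of Markov chains, automata and symbolic dynamics; see~\cite{repbook}. Their character theory is usually derived from that of groups. This paper gives a direct route to its basic theorem.

Two elements of a finite monoid $M$ are called character equivalent over a field $K$ when no character over $K$ tells them apart. For $K=\mathbb C$ this relation was determined by McAlister~\cite{McAlister} and by Rhodes and Zalcstein~\cite{RhodesZalc}. Masuda, Quoos and Steinberg~\cite{MQS} treated all fields. They described character equivalence both by generating relations and as a form of conjugacy, and proved that the irreducible characters are a basis for the functions constant on its classes. We know of no other proof in this generality. Theirs rests on three substantial results: the Clifford--Munn--Ponizovsky classification of the irreducible representations of $M$ by those of its maximal subgroups, Berman's count of the irreducible representations of a group over $K$~\cite{Berman}, and the linear independence of the irreducible characters of a group over a field that need not split it~\cite[Theorem~9.22]{Isaacs}. The later account~\cite{modular} also reduces to groups.

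The proof given here uses none of these three results, and it is the same in every characteristic. For a fixed $p$-regular element $g$, we count the pairs $(x,j)$ with $mx=xg^j$, where $x$ generates the left ideal $Mg$ and $j$ runs over a cyclotomic Galois group. For $p$-regular $m$ this number can be read off from characteristic polynomials of $m$, and hence from character values. It is positive for $m=g$. It is therefore positive for each $p$-regular $m$ that is character equivalent to $g$, and any solution $x$ is a conjugating element. Once the characters are known to separate the classes, they span the class functions by interpolation, and a dimension count finishes the proof. The computations in~\cite{MQS} showing that conjugacy is an equivalence relation which identifies $m_1m_2$ with $m_2m_1$ are not needed either.

Several ingredients have been used before. In characteristic $0$, Thi\'ery~\cite{Thiery} and Charles~\cite{Charles} count solutions of $hxk=x$ to compute Cartan matrices and character tables, taking the character theory as known. The module on which we count is the classical Sch\"utzenberger representation. Kudryavtseva and Mazorchuk~\cite{KM} use it to study character equivalence over $\mathbb C$, by inducing the irreducible characters of maximal subgroups. Lifting eigenvalues to $\mathbb C$ is Brauer's idea. It was applied to Berman's theorem by Reiner~\cite{Reiner} and to monoids in~\cite{FGG,modular}. Exterior powers, interpolation and sums of Galois conjugates are standard devices, and the two easy implications of the main theorem follow~\cite{MQS}. Our contribution is the proof of Lemma~\ref{key}, together with the observation that this lemma replaces the whole reduction to groups.

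As an application, we recover the two results on groups that served as input in~\cite{MQS}.

\section{Character equivalence over an arbitrary field}

Throughout, $M$ is a finite monoid and $K$ is a field of characteristic $p\geq 0$. We fix an algebraic closure $\bar K$ and put $\Gamma=\mathrm{Aut}(\bar K/K)$. A \emph{representation} of $M$ over a field $F$ is a monoid homomorphism $\varphi\colon M\to M_d(F)$. We extend it linearly to the monoid algebra $FM$, and pass freely between representations and finite dimensional $FM$-modules. Its \emph{character} is the function $m\mapsto \mathrm{Tr}(\varphi(m))$ on $M$. We write $\Irr_K(M)$ for the set of irreducible representations over $K$ up to equivalence.

\begin{definition}
Elements $a,b\in M$ are \emph{character equivalent} over $K$ if $\chi(a)=\chi(b)$ for each character $\chi$ of $M$ over $K$.
\end{definition}

Every character is a sum of irreducible ones, so it suffices to test irreducible $\chi$. We shall use the following form of Wedderburn's structure theorem; see~\cite[\S\S25--27]{curtis}.

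\begin{theorem}[Wedderburn]\label{wedderburn}
A finite dimensional algebra $A$ over a field $F$ has, up to equivalence, finitely many irreducible representations $\varphi_1,\ldots,\varphi_r$, and the map $A\to\prod_i\varphi_i(A)$ is onto. If $F$ is algebraically closed, then each $\varphi_i(A)$ is the full matrix algebra, and hence the functions $\mathrm{Tr}\circ\varphi_i$ are linearly independent.
\end{theorem}

Our notation for monoids is that of~\cite{MQS}. Among the positive powers of $m\in M$ there is exactly one idempotent $m^{\omega}$. The element $m^{\omega+1}=mm^{\omega}$ generates a cyclic group with identity $m^{\omega}$. In this group it factors uniquely as
\[m^{\omega+1}=m^{\omega+1}_p\,m^{\omega+1}_{p'},\]
where the first factor has $p$-power order and the second has order prime to $p$. When $p=0$, the factors are taken to be $m^{\omega}$ and $m^{\omega+1}$. Both factors are positive powers of $m$. An element is \emph{$p$-regular} if it generates a cyclic group whose order is not divisible by $p$. Thus $m^{\omega+1}_{p'}$ is always $p$-regular.

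Let $n$ be the least common multiple of the orders of the $p$-regular elements. Then $p\nmid n$, and each $p$-regular element $g$ satisfies $g^n=g^{\omega}$ and $g^{n+1}=g$. Choose a primitive $n^{th}$ root of unity $\xi\in\bar K$ and put
\[T=\{j\in\Z_n^*\mid \sigma(\xi)=\xi^j\ \text{for some}\ \sigma\in\Gamma\}.\]
This group is the image of $\mathrm{Gal}(K(\xi)/K)$ in $\Z_n^*$. Its elements are represented by positive integers when they serve as exponents.

\begin{definition}\label{relation}
We denote by $\equiv$ the equivalence relation on $M$ generated by:
\begin{enumerate}[i)]
\item $m_1m_2\equiv m_2m_1$ for $m_1,m_2\in M$;
\item $m\equiv m^{\omega+1}_{p'}$ for $m\in M$;
\item $m\equiv m^j$ for $p$-regular $m\in M$ and $j\in T$.
\end{enumerate}
\end{definition}

The first lemma is a slight extension of~\cite[Lemma~2.11]{MQS}. It applies in particular to every character over $K$.

\begin{lemma}\label{invariance}
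Let $\chi$ be a character of $M$ over $\bar K$ whose values are fixed by $\Gamma$. Then $\chi$ is constant on $\equiv$-classes.
\end{lemma}
\begin{proof}
Let $\varphi$ afford $\chi$. Relation i) is respected because $\mathrm{Tr}(AB)=\mathrm{Tr}(BA)$.

For ii), choose a basis in which $\varphi(m)$ is triangular and fix a position on the diagonal. For a positive power $s$ of $m$, let $\lambda(s)$ be the entry of $\varphi(s)$ in that position. Then $\lambda$ is multiplicative. If $\lambda(m)=0$, then $\lambda(m^{\omega+1}_{p'})=0$ too. Otherwise $\lambda(m^{\omega})=1$, and also $\lambda(m^{\omega+1}_p)=1$, since a field of characteristic $p>0$ has no root of unity of order $p$. Hence $\lambda(m)=\lambda(m^{\omega+1})=\lambda(m^{\omega+1}_{p'})$. Summing over the diagonal gives $\chi(m)=\chi(m^{\omega+1}_{p'})$.

For iii), take $\sigma\in\Gamma$ with $\sigma(\xi)=\xi^j$. As $m^{n+1}=m$, each eigenvalue $\lambda$ of $\varphi(m)$ is $0$ or a power of $\xi$, so $\lambda^j=\sigma(\lambda)$. Thus $\chi(m^j)=\sigma(\chi(m))=\chi(m)$.
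\end{proof}

This already bounds the number of irreducible representations.

\begin{lemma}\label{bound}
We have $|\Irr_K(M)|\leq |M/{\equiv}|$.
\end{lemma}
\begin{proof}
Let $\varphi_1,\ldots,\varphi_r$ represent $\Irr_K(M)$. View $\varphi_i$ as a representation over $\bar K$, and let $\psi_i$ be the sum of the characters of its inequivalent irreducible constituents, each taken once. The group $\Gamma$ acts on representations over $\bar K$ through their matrix entries. It fixes $\varphi_i$, so by the Jordan--H\"older theorem it permutes these constituents up to equivalence. By Lemma~\ref{invariance}, $\psi_i$ is constant on $\equiv$-classes.

Theorem~\ref{wedderburn} gives $z_i\in KM$ with $\varphi_i(z_i)=1$ and $\varphi_k(z_i)=0$ for $k\neq i$. The same equations hold for the constituents, so no two of the $\varphi_i$ have a constituent in common. By Theorem~\ref{wedderburn} applied to $\bar KM$, the functions $\psi_1,\ldots,\psi_r\colon M/{\equiv}\to\bar K$ are therefore linearly independent.
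\end{proof}

To count fixed points in characteristic $p$, we use Brauer's lift of the trace. Define a multiplicative map $\lambda\mapsto\widehat\lambda$ from $\{0\}\cup\langle\xi\rangle$ to $\mathbb C$ by sending $0$ to $0$ and $\xi^k$ to $\exp(2\pi ik/n)$. Let $A$ be an operator on a finite dimensional $K$-vector space with $A^{n+1}=A$. Its eigenvalues $\lambda_1,\ldots,\lambda_d$, listed with multiplicity, lie in $\{0\}\cup\langle\xi\rangle$, and we put
\[\beta(A)=\widehat\lambda_1+\cdots+\widehat\lambda_d\in\mathbb C.\]
Note that $\beta(A)$ depends only on the characteristic polynomial of $A$. The next fact is a well-known relative of Brauer's permutation lemma, cf.~\cite{Kovacs}.

\begin{lemma}\label{fixed}
Suppose that $A^{n+1}=A$ and that $X$ is a basis with $AX\subseteq X\cup\{0\}$. Then $\beta(A)$ is the number of $x\in X$ with $Ax=x$.
\end{lemma}
\begin{proof}
The set $Y=AX\setminus\{0\}$ is a basis for the image of $A$, and it contains every fixed element of $X$. Since $A^n$ is the identity on the image, $A$ permutes $Y$ in cycles whose lengths $\ell$ divide $n$. So the characteristic polynomial of $A$ is a power of $t$ times one factor $t^{\ell}-1$ for each cycle. The roots of $t^{\ell}-1$ lift to the complex $\ell^{th}$ roots of unity, whose sum is $1$ if $\ell=1$ and $0$ otherwise.
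\end{proof}

We come now to the main step.

\begin{lemma}\label{key}
Let $g,h\in M$ be $p$-regular and character equivalent over $K$, and let $e=g^{\omega}$. Then there are $x\in M$ and $j\in T$ with $Mx=Me$ and $h^jx=xg$.
\end{lemma}
\begin{proof}
Up to sign, the coefficients of the characteristic polynomial of an operator are the traces of its exterior powers. The exterior powers of a $KM$-module are again $KM$-modules. Hence $g$ and $h$ have the same characteristic polynomial on every finite dimensional $KM$-module.

Let $L=\{x\in M\mid Mx=Me\}$ be the set of generators of the left ideal $Me$. The set $Me\setminus L$ is closed under left multiplication, so
\[\rho(m)x=\begin{cases} mx, & \text{if}\ mx\in L\\ 0, & \text{otherwise}\end{cases}\]
defines a representation $\rho$ of $M$ on the vector space $KL$ with basis $L$. As $g^n=e$, the map $x\mapsto xg$ is a permutation of $Me$ of order dividing $n$. It commutes with left multiplication, and so it preserves $L$ and $Me\setminus L$. It therefore induces an automorphism $R$ of the module $KL$ with $R^n=1$.

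For $p$-regular $m\in M$, put
\[N(m)=|\{(x,k)\in L\times T\mid mx=xg^k\}|.\]
The operator $\rho(m)R^{-k}$ satisfies the hypotheses of Lemma~\ref{fixed} with $X=L$, and it fixes $x\in L$ exactly when $mx=xg^k$. Thus
\begin{equation}\label{count}
N(m)=\sum_{k\in T}\beta\bigl(\rho(m)R^{-k}\bigr).
\end{equation}

The polynomial $t^n-1$ has no repeated roots. So $KL$ is the direct sum of the submodules $W_P=\ker P(R)$, where $P$ runs over the monic irreducible factors of $t^n-1$ in $K[t]$. If $\lambda$ is a root of $P$, then every root of $P$ is a Galois conjugate of $\lambda$, and so equals $\lambda^j$ for some $j\in T$. Because $T$ is a group, the number
\[c_P=\sum_{k\in T}\widehat\lambda^{\,-k}\]
is the same for all roots $\lambda$ of $P$.

Over $\bar K$, the commuting operators $\rho(m)|_{W_P}$ and $R|_{W_P}$ can be made triangular simultaneously. Let their diagonal entries be $\mu_1,\ldots,\mu_d$ and $\lambda_1,\ldots,\lambda_d$, respectively. Each $\lambda_i$ is a root of $P$, so the contribution of $W_P$ to~\eqref{count} is
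\[\sum_{i=1}^d\widehat\mu_i\sum_{k\in T}\widehat\lambda_i^{\,-k}=c_P\sum_{i=1}^d\widehat\mu_i.\]
Summing over $P$, we obtain
\begin{equation}\label{formula}
N(m)=\sum_P c_P\,\beta\bigl(\rho(m)|_{W_P}\bigr).
\end{equation}

By the first paragraph, the right hand side of~\eqref{formula} takes the same value at $g$ and at $h$. Also $N(g)>0$, since the pair $(e,1)$ is counted. Hence $N(h)>0$, that is, $hx=xg^k$ for some $x\in L$ and $k\in T$. If $j$ is the inverse of $k$ in $T$, then $h^jx=xg^{jk}=xg$.
\end{proof}

\begin{remark}
If $M$ is a group and $K=\mathbb C$, then $N(h)$ is the order of the centralizer of $g$ when $h$ is conjugate to $g$, and is $0$ otherwise. So~\eqref{formula} plays the part of the second orthogonality relation. It is easy to obtain because the modules $W_P$ need not be irreducible. The ordinary trace would give $N(m)$ only modulo $p$, which is not enough, since $p$ may divide $N(g)$.
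\end{remark}

We can now prove~\cite[Theorem~2.12]{MQS}.

\begin{theorem}[Masuda--Quoos--Steinberg]\label{main}
Let $M$ be a finite monoid and $K$ a field of characteristic $p\geq 0$, with $T$ and $\equiv$ as above. For $a,b\in M$, the following are equivalent:
\begin{enumerate}[a)]
\item $a$ and $b$ are character equivalent over $K$;
\item $a\equiv b$;
\item for some $x,y\in M$ and $j\in T$ one has
\begin{enumerate}[i)]
\item $xyx=x$ and $yxy=y$,
\item $xa^{\omega+1}_{p'}y=(b^{\omega+1}_{p'})^j$,
\item $xy=b^{\omega}$ and $yx=a^{\omega}$.
\end{enumerate}
\end{enumerate}
Furthermore, the characters of the inequivalent irreducible representations of $M$ over $K$ are distinct, and they are a basis for the space $K^{M/{\equiv}}$ of functions $M\to K$ that are constant on $\equiv$-classes.
\end{theorem}
\begin{proof}
Write $g=a^{\omega+1}_{p'}$, $h=b^{\omega+1}_{p'}$, $e=a^{\omega}=g^n$ and $f=b^{\omega}=h^n$.

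If c) holds, then $a\equiv g=(gy)x\equiv xgy=h^j\equiv h\equiv b$, which is b). By Lemma~\ref{invariance}, b) implies a).

Assume a). Then $g$ and $h$ are character equivalent by Lemma~\ref{invariance}. Lemma~\ref{key} provides $x\in M$ and $j\in T$ with $Mx=Me$ and $h^jx=xg$. We have $xe=x$, and so $fx=h^{jn}x=xg^n=x$. Right multiplication by $x$ therefore maps $Mf$ onto $Mfx=Mx=Me$, whence $|Mf|\geq|Me|$. Condition a) is symmetric in $a$ and $b$, so the reverse inequality holds as well. Thus right multiplication by $x$ is a bijection $Mf\to Me$.

Let $y\in Mf$ be the element with $yx=e$. The elements $xy$ and $f$ of $Mf$ have the same image, because $xyx=xe=x=fx$. Hence $xy=f$. It follows that $yxy=yf=y$ and $xgy=h^jxy=h^jf=h^j$. This proves c).

For the last statement, let $S\subseteq K^{M/{\equiv}}$ be the span of the irreducible characters. Then $S$ contains every character. The trivial representation shows that $S$ contains the constants, and tensor products show that it is closed under multiplication. Fix $a\in M$. Since a) implies b), for each $b\not\equiv a$ there is a character $\chi_b$ with $\chi_b(a)\neq\chi_b(b)$. The function
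\[\prod_{b\not\equiv a}\frac{\chi_b-\chi_b(b)}{\chi_b(a)-\chi_b(b)}\]
belongs to $S$, equals $1$ on the class of $a$, and vanishes elsewhere. Hence $S=K^{M/{\equiv}}$. So the irreducible characters, indexed by $\Irr_K(M)$, span a space of dimension $|M/{\equiv}|$. By Lemma~\ref{bound} this family has at most $|M/{\equiv}|$ members, and so it is a basis.
\end{proof}

The group $T$ is trivial when $K$ is algebraically closed, is generated by $q$ when $K=\mathbb F_q$, and is all of $\Z_n^*$ when $K=\mathbb Q$. Substituting in c) gives the criteria for these fields recorded in~\cite{MQS}, including McAlister's criterion over $\mathbb C$.

\section{An application: a theorem of Berman and Witt}

Let $G$ be a finite group and define $T$ as above with $M=G$. Two $p$-regular elements $g,h\in G$ are called \emph{$K$-conjugate} when $g$ is conjugate to $h^j$ for some $j\in T$. The first assertion below is due to Witt~\cite{Witt} in characteristic $0$ and to Berman~\cite{Berman} in general. The second is~\cite[Theorem~9.22]{Isaacs}. Neither was used above, so we may deduce both.

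\begin{theorem}[Berman--Witt]
For every finite group $G$ and field $K$, the $p$-regular elements of $G$ fall into exactly $|\Irr_K(G)|$ classes under $K$-conjugacy. In addition, the characters of inequivalent irreducible representations of $G$ over $K$ are linearly independent.
\end{theorem}
\begin{proof}
By ii) of Definition~\ref{relation}, every $\equiv$-class contains a $p$-regular element. The only idempotent of $G$ is $1$. So for $p$-regular $a$ and $b$, condition c) of Theorem~\ref{main} says that $y=x^{-1}$ and $xax^{-1}=b^j$. The $\equiv$-classes therefore correspond bijectively to the $K$-conjugacy classes of $p$-regular elements. Both assertions now follow from the last statement of Theorem~\ref{main}.
\end{proof}

\end{document}
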